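\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname=\relax
\expandafter\let\csname endequation*\endcsname=\relax
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\df}{\operatorname{def}}
\begin{document}
\title[Leonard duality for sparse operators]{The Leonard--Bannai--Ito theorem for sparse operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite families of orthogonal polynomials that are eigenvectors of a sparse matrix are considered. The matrix is self-adjoint for the weight and has at most $r$ non-zero entries per row; nothing is assumed about their positions or about the nodes. It is shown that if the first $C(r)$ polynomials are eigenvectors, and the eigenvalue of the constant is not repeated among them, then the weight is a classical weight of $q$-Racah, Racah, $q$-Hahn or Hahn type, composed with a polynomial and multiplied by a rational function. The degrees of these two functions are bounded in terms of $r$ alone. The Bannai--Ito polynomials correspond to composition with a quadratic polynomial. The graph of the matrix is moreover found to be one-dimensional, except for Chebyshev weights. Consequences are drawn for superintegrable models and distance-regular graphs.
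\end{abstract}

\section{Introduction}
When a superintegrable system separates in two coordinate systems, each of its energy eigenspaces has two natural bases, one for each separation operator. In the best understood models, each of these operators is tridiagonal in the eigenbasis of the other. The overlap coefficients are then values of polynomials $P_n$, orthogonal on a finite set $X$, which obey an equation
\begin{align}
\label{Dual}
\sum_{x'\in X}L_{xx'}P_n(x')=\lambda_nP_n(x),\qquad x\in X,
\end{align}
with three terms on the left. The generic model on the 2-sphere leads in this way to the Racah polynomials \cite{KMP}. The model with reflections of Genest, Vinet and Zhedanov \cite{GVZ} leads to the Bannai--Ito polynomials \cite{GVZ-Laplace}.

The recurring appearance of these families is explained by a theorem of Leonard \cite{Leonard}, completed by Bannai and Ito \cite{BI} and recast by Terwilliger \cite{Terwilliger}. If $L$ is irreducible and tridiagonal with simple spectrum, the $P_n$ are the $q$-Racah polynomials or one of their limits, the limit $q\to-1$ included. In particular, the form of the grid $X$ is a conclusion of the theorem. Its counterparts for infinite families are the Bochner theorems of \cite{GH,VZ}.

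This explanation stops at three terms, and the $-1$ tableau already goes further. The dual $-1$ Hahn and the complementary Bannai--Ito polynomials satisfy five-term equations \cite{TVZ-Hahn,GVZ-CBI}. Equations of higher order have been constructed by Darboux transformations for the discrete \cite{DI}, Askey--Wilson \cite{HI} and $-1$ Jacobi \cite{VYZ} families. For infinite families and differential operators of arbitrary order, the classification problem was posed by Krall \cite{Krall} and has recently been solved by Castillo and Shapiro \cite{CS}. We know of no corresponding result for finite families, where neither a grid nor an algebra of operators is given in advance.

Our aim is to extend the theorem of Leonard, Bannai and Ito to equations \eqref{Dual} with any bounded number $r$ of terms. The matrix $L$ need not be banded, and \eqref{Dual} is only required for $n$ up to a bound that depends on $r$. It will be proved that no essentially new weight appears. All weights come from the classical ones through a polynomial mapping \cite{GVA} and a rational spectral transformation \cite{Zhedanov}, both of bounded degree.

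Several known ideas enter the proof. Uniform bounds are obtained from an ultraproduct, in the spirit of \cite{DW}. An algebraic relation between neighbouring nodes replaces the ad-condition of Duistermaat and Gr\"unbaum \cite{DG}. The grid is extracted with Trofimov's extension \cite{Trofimov} of Gromov's theorem on polynomial growth \cite{Gromov}. Divided differences are handled on a conic, following Magnus \cite{Magnus}.

The paper is organized as follows. The theorem is stated and illustrated in Section 2. The grid is constructed in Section 3. A criterion for a functional to be classical is established in Section 4, and it is used in Section 5 to determine the weight. Applications are given in Section 6, and open questions in the conclusion.

\section{Sparse systems and their weights}
In this section, the systems under study and the classical functionals are defined, and the main result is presented.

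\subsection{Sparse systems}
Let $X\subset\mathbb{C}$ be finite and let $w$ be a complex function that is non-zero exactly on $X$. Put $\sigma(f)=\sum_{x}w(x)f(x)$. Together with a matrix $L=(L_{xx'})_{x,x'\in X}$, these data are called an \emph{$(r,C)$-system} if the following conditions hold.
\begin{enumerate}
\item One has $w(x)L_{xx'}=w(x')L_{x'x}$, and each row of $L$ has at most $r$ non-zero entries.
\item There are monic polynomials $P_0,\dots,P_C$, with $\deg P_n=n$, which are orthogonal for $\sigma$ and satisfy $\sigma(P_n^2)\neq0$.
\item Equation \eqref{Dual} holds for $0\le n\le C$, and $\lambda_n\neq\lambda_0$ for $1\le n\le C$.
\end{enumerate}
The second condition forces $|X|>C$. No other restriction is placed on the size of $X$.

\subsection{Grids and classical functionals}
A \emph{grid} is one of the following pairs of a function $y(z)$ and a substitution $T$:
\begin{align*}
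&\text{I}:\ y=z,\quad Tz=z+1, &&\text{II}:\ y=z,\quad Tz=qz,\\
&\text{III}:\ y=z^2,\quad Tz=z+1, &&\text{IV}:\ y=z+z^{-1},\quad Tz=qz,
\end{align*}
where $q\neq0,\pm1$. With $y^{\pm}=y(T^{\pm1/2}z)$, the operators
\begin{align*}
Dg=\frac{g(y^+)-g(y^-)}{y^+-y^-},\qquad Sg=\frac{g(y^+)+g(y^-)}{2}
\end{align*}
map polynomials in $y$ to polynomials in $y$.

Let $\tau\neq0$ be a finite linear combination of the evaluations $\delta_y$ and their derivatives. We call $\tau$ \emph{classical} if it satisfies a Pearson equation
\begin{align}
\label{Pearson}
\tau(\phi\,Dg+\psi\,Sg)=0\quad\text{for all polynomials }g,
\end{align}
with $\deg\phi\le2$, $\deg\psi\le1$ and $(\phi,\psi)\neq(0,0)$. This equation is a two-term recurrence for the masses $W(y)$ of $\tau$. On the grids III and IV, for general $\phi$ and $\psi$, it reads
\begin{subequations}
\begin{align}
\label{Racah}
\frac{W(y(z+1))}{W(y(z))}&=\frac{z+1}{z}\prod_{j=1}^4\frac{z+a_j}{z+1-a_j},\\
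\frac{W(y(qz))}{W(y(z))}&=q\,\frac{1-q^2z^2}{1-z^2}\prod_{j=1}^4\frac{1-a_jz}{a_j-qz}.
\end{align}
\end{subequations}
These are the recurrences of the Racah and $q$-Racah weights. The grids I and II give the Hahn and $q$-Hahn weights, and special $\phi$, $\psi$ give the limiting cases \cite{KLS}.

\subsection{The main result}
\begin{theorem}
For every $r$ there is a constant $C=C(r)$ such that every $(r,C)$-system has the following properties.

\smallskip
\noindent{\rm(a)} There is a polynomial $\Theta(x,x')$ of total degree $\rho\le r$, monic of degree $\rho$ in $x'$, which vanishes whenever $L_{xx'}\neq0$. For every $n$, the matrix $L$ preserves the polynomials of degree at most $n$.

\smallskip
\noindent{\rm(b)} There are a grid, a classical functional $\tau$ on it, and non-zero polynomials $p$, $u$, $v$ of degree at most $C$, with $p$ non-constant, such that for all polynomials $f$
\begin{align}
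\label{Main}
\sigma(uf)=\tau\Big(\sum_{p(x)=y}v(x)f(x)\Big).
\end{align}

\noindent{\rm(c)} One of two cases occurs. In the first, $L_{xx'}\neq0$ implies $p(x)=y(z)$ and $p(x')=y(T^jz)$ for some $z$ and some integer $|j|\le C$. In the second, the grid is of type {\rm IV} and $\tau$ is a Chebyshev functional:
\begin{align*}
\tau(g)=\sum_zU(z)\,g(z+z^{-1}),\qquad U(qz)=U(z).
\end{align*}
\end{theorem}

In \eqref{Main} the roots are counted with multiplicity, so that the sum is a polynomial in $y$. At every point other than the zeros of $u\,v\,p'$, the formula says that
\begin{align*}
w(x)=\frac{v(x)}{u(x)}\,W(p(x)).
\end{align*}
The proof also shows that, by enlarging $C$, one can prevent $q$ from being a root of unity of order below any prescribed bound.

\subsection{Examples}
The Bannai--Ito polynomials diagonalize the operator \cite{TVZ}
\begin{align*}
Lf=\frac{(x-\alpha_1)(x-\alpha_2)}{2x}\big(f(x)-f(-x)\big)+\frac{(x+\alpha_3)(x+\alpha_4)}{2x+1}\big(f(-x-1)-f(x)\big).
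\end{align*}
The symmetry of the first term says that $x(x-\alpha_1)(x-\alpha_2)w(x)$ is a function $W(x^2)$. The symmetry of the second is then the recurrence \eqref{Racah} with parameters $1+\alpha_1$, $1+\alpha_2$, $\alpha_3$, $\alpha_4$. The case $q=-1$ thus corresponds to the grid III and to $p(x)=x^2$.

Polynomials $p$ of every degree $d$ occur. Let $W$ be a positive Racah weight and $L_0$ its three-term operator, whose kernel consists of the constants. Choose a real $p$ whose fibres over the nodes consist of $d$ distinct real points, and put $w=W\circ p$. Let $\Pi$ be the average over the fibres. It does not raise degrees, since the first $d-1$ power sums of the roots of $p(x)=y$ are independent of $y$. Hence $L=L_0\Pi+1-\Pi$ defines a system with $r=3d$. Rational factors of high degree occur in the examples of \cite{DI}.

The second case of (c) is also needed. Take the nodes $z+z^{-1}$ with $z^{2n}=-1$ and the weight $w=1$. Let $L$ be the sum of the substitutions $z\to q_j^{\pm1}z$, where $q_1,\dots,q_m$ generate the $2n$-th roots of unity. The eigenvectors are the Chebyshev polynomials, while the graph of $L$ can look locally like $\mathbb{Z}^m$.

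\section{Emergence of the grid}
We now begin the proof. It will be seen that sparseness produces a group of polynomial growth, and that this group acts on a rational curve.

\subsection{Passage to the limit}
Suppose that the theorem fails for some $r$. For each $i$, choose an $(r,i)$-system that violates the conclusion with $C=i$. Take the ultraproduct along a non-principal ultrafilter on $\mathbb{N}$, and let $\F$ be the corresponding ultrapower of $\mathbb{C}$.

As usual, an object represented by a sequence is called \emph{internal}, and a set represented by a sequence of finite sets is called \emph{hyperfinite}. Sums over hyperfinite sets are computed coordinatewise. We obtain an infinite hyperfinite set $X\subset\F$, with internal $w$, $\sigma$ and $L$ satisfying the first condition of Section 2.1. The other two conditions now hold for all $n\in\mathbb{N}$.

Let $K\subset\F$ be a countable algebraically closed field containing the moments $\sigma(x^n)$, the $\lambda_n$ and the coefficients of the $P_n$, for all $n\in\mathbb{N}$. Then $L$ acts on $K[x]$, and $\ell_n=Lx^n$ has degree at most $n$. A point of $\F$ is called \emph{generic} if it is not in $K$. Every internal set is finite or uncountable. Consequently, \emph{an internal subset of $\F$ without generic points is finite}.

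\subsection{Algebraic neighbours}
Call $x'$ a neighbour of $x$ if $L_{xx'}\neq0$; this relation is symmetric. Fix a generic $a\in X$. Let $\Omega$ be its connected component in the resulting graph, and let $E\subset\F$ be the algebraic closure of $K(a)$.

\begin{lemma}
\label{Neighbours}
The set $\Omega$ consists of generic points of $E$, integral over $K[a]$. If $\gamma:E\to\F$ is a $K$-embedding with $\gamma a\in X$, then $\gamma\Omega$ is the component of $\gamma a$. For $b,c\in\Omega$ one has $w(c)/w(b)\in E$ and
\begin{align}
\label{Equivariance}
\gamma\Big(\frac{w(c)}{w(b)}\Big)=\frac{w(\gamma c)}{w(\gamma b)}.
\end{align}
When $E$ is embedded in the Puiseux series in $1/a$, every neighbour of $a$ has leading term $\epsilon a$ with $\epsilon\in K^*$.
\end{lemma}
\begin{proof}
For every $x\in X$ one has
\begin{align*}
\sum_{n\ge0}\ell_n(x)\,t^{-n-1}=\sum_{x'}\frac{L_{xx'}}{t-x'}.
\end{align*}
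At $x=a$ the left side has coefficients in $K(a)$. It is therefore the expansion of a rational function $R(x,t)\in K(x,t)$. For each generic $x\in X$, the neighbours of $x$ are the poles of $R(x,t)$, and the $L_{xx'}$ are the residues. A pole lying in $K$ would be a neighbour of all generic points, which is impossible.

By induction along paths, $\Omega$ consists of generic points of $E$, and $\gamma$ respects both adjacency and the entries of $L$. Equation \eqref{Equivariance} follows because $w(c)/w(b)=L_{bc}/L_{cb}$ on each edge.

Let $b$ be a neighbour of $a$. Inverting a Vandermonde matrix gives
\begin{align*}
L_{ab}\,b^n=\sum_{j<r}e_j\,\ell_{n+j}(a),
\end{align*}
with $e_j\in E$ independent of $n$. Let $n$ tend to infinity. Then $b$ has no pole where $a$ is finite, and at a pole of $a$ its pole order is at most that of $a$. The same holds with $a$ and $b$ exchanged. This proves the remaining statements.
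\end{proof}

Let $b_1,\dots,b_\rho$ be the neighbours of $a$. By the lemma, $\Theta(a,t)=\prod_j(t-b_j)$ is a polynomial in $a$ and $t$ of total degree $\rho$. The matrix $\Theta(x,x')L_{xx'}$ maps $K[x]$ into polynomials that vanish at $a$, hence to zero. Its rows have at most $r$ non-zero entries, so
\begin{align}
\label{Ad}
\Theta(x,x')L_{xx'}=0\quad\text{for all }x,x'\in X.
\end{align}

The lemma also shows that the group
\begin{align*}
\cG=\{\gamma\in\operatorname{Aut}(E/K):\gamma a\in\Omega\}
\end{align*}
acts transitively on the graph $\Omega$. It preserves the integral closure $\mathcal I$ of $K[a]$ in $E$. The stabilizer of $a$ is $\cH=\operatorname{Gal}(E/K(a))$.

\subsection{Polynomial growth}
\begin{lemma}
The graph $\Omega$ is infinite and has polynomial growth.
\end{lemma}
\begin{proof}
If $\Omega$ were finite, some elementary symmetric function of its elements would be a non-constant polynomial $h(a)$ fixed by $\cG$. Then $h$ would be constant on $\Omega$ and $Lh=\lambda_0h$. This contradicts $\lambda_n\neq\lambda_0$.

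Write $b_j=\epsilon_ja+\cdots$ and expand $\ell_n(a)=\sum_jL_{ab_j}b_j^n$ by the binomial theorem. The coefficient of $x^{n-l}$ in $\ell_n$ is found to be $\sum_j\epsilon_j^n\pi_{jl}(n)$, where the $\pi_{jl}$ are polynomials of degree at most $\kappa(l+1)$ for a fixed integer $\kappa$. A word of length at most $s$ in the operators $x$ and $L$ therefore acts by
\begin{align*}
x^n\longmapsto\sum_{l\ge0}\xi_l(n)\,x^{n+s-l}.
\end{align*}
Here $\xi_l$ is a combination of functions $\epsilon^nn^i$, with $\epsilon$ a product of at most $s$ of the $\epsilon_j$ and $i\le\kappa(l+s)$.

By the three-term recurrence, the same word maps $P_n$ into the span of $P_{n-s},\dots,P_{n+s}$. A combination of such words with $\xi_0=\dots=\xi_{2s}=0$ lowers degrees by more than $s$, and hence vanishes. The words of length at most $s$ thus span a space of dimension at most
\begin{align}
\label{Growth}
(2s+1)(s+1)^{r}(3\kappa s+1).
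\end{align}

Now view the words as matrices indexed by $\Omega$, and let $\mathbf e_b$ be the unit row vectors. A linear relation between words on $K[x]$ also holds between these matrices, since each row has finite support. The vectors $\mathbf e_bLx^i$ with $i<r$ span the $\mathbf e_c$ for all neighbours $c$ of $b$. The $a$-th rows of the words of length at most $rk$ therefore span a space that contains $\mathbf e_b$ for every $b$ within distance $k$ of $a$. The number of these $b$ is at most \eqref{Growth} with $s=rk$.
\end{proof}

\subsection{The group and the curve}
Two facts about graphs will be used. The first is Trofimov's theorem \cite{Trofimov}. Let a group act transitively on a connected, locally finite graph of polynomial growth. Then the vertices have an invariant partition into finite blocks, such that the group induced on the set of blocks is finitely generated and virtually nilpotent, with finite stabilizers.

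The second expresses that $\mathbb{Z}^m$ has one end when $m\ge2$.

\smallskip
\noindent(E) \emph{Let $\mathbb{Z}^m$, $m\ge2$, act freely on a set, and let $\chi$ be a character. Suppose that, for each generator $g$, a function $f$ satisfies $f(g\zeta)=\chi(g)f(\zeta)$ for all but finitely many $\zeta$. Then $f$ can be changed on a finite set so that this relation holds everywhere.}

\smallskip
\noindent Indeed, only finitely many orbits contain an exceptional edge. On each of them, $f/\chi$ is constant outside a large box.

\begin{proposition}
\label{Grid}
There is a normal subgroup $\cG_0\subset\cG$, with fixed field $K(z)$, such that $G=\cG/\cG_0$ acts faithfully on $K(z)$ in one of the following ways:
\begin{align*}
&\mathrm{I}:\ G=\langle z\mapsto z+1\rangle, &&\mathrm{II}:\ G=\Lambda,\\
&\mathrm{III}:\ G=\langle z\mapsto z+1,\ z\mapsto-z\rangle, &&\mathrm{IV}:\ G=\Lambda\rtimes\langle z\mapsto1/z\rangle.
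\end{align*}
Here $\Lambda\cong\mathbb{Z}^m$, $m\ge1$, is a group of dilations. The function $y=y(z)$ of the corresponding grid equals $p(a)$ for some $p\in K[x]$. The set $\Omega$ consists of all the roots of the equations $p(t)=gy$, $g\in G$.
\end{proposition}
\begin{proof}
Apply Trofimov's theorem to $\cG$ and $\Omega$, and let $\cG_0$ be the kernel of the action on blocks. The group $G$ is infinite, and $\cH$ has finite image in it. The fixed field $E_0$ of $\cG_0$ contains the symmetric functions of every block, so $G$ acts faithfully on $E_0$.

The symmetric functions of the block of $a$ are polynomials in $a$, not all constant. By the polynomial form of L\"uroth's theorem, $E_0^{\cH}=K(p_0(a))$ for some polynomial $p_0$. The field $E_0$ is a finite Galois extension of this one. Hence $\cZ=E_0\cap\mathcal I$ is the coordinate ring of a smooth affine curve with infinitely many automorphisms. It follows that $\cZ=K[z]$ or $\cZ=K[z^{\pm1}]$. In the second case $\cH$ contains an inversion, because $\cZ^{\cH}=K[p_0(a)]$ has only constant units.

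A nilpotent group of affine maps of the line either consists of translations or contains no non-trivial translation. So either the translations in $G$ have finite index, or $G$ consists, for a suitable origin, of dilations and possibly inversions.

Consider the first alternative, and write $p_0(a)=h(z)$. The set
\begin{align*}
Z=\{\zeta\in\F:h(\zeta)\in p_0(X)\}
\end{align*}
is hyperfinite and infinite. The roots of $h(t)=p_0(a)$ form one $\cH$-orbit. Every generic $\zeta\in Z$ is therefore equal to $\gamma z$ for an embedding $\gamma$ with $\gamma a\in X$. By Lemma \ref{Neighbours}, the generic part of $Z$ is stable under $G$. If the translations had rank at least two, (E) would turn $Z$, by a finite change, into a non-empty hyperfinite set invariant under a non-trivial translation. This is impossible in characteristic zero. The rank is thus one, the multipliers of $G$ are $\pm1$, and we are in case I or III.

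In the second alternative, the dilations of finite order form a finite normal subgroup. Add it to $\cG_0$ and replace $z$ by the corresponding power. This gives case II or IV.

In all cases the image of $\cH$ has order at most two, and we normalize $z$ so that this image fixes $y$. Then $y\in K(a)\cap\mathcal I$, that is, $y=p(a)$. The stabilizer $\cH^+$ of $y$ in $\cG$ has fixed field $K(y)$, and the orbit of $a$ under it is finite. Since $p(t)-y$ is irreducible over $K(y)$, this orbit is the set of its roots. Applying $\cG$ gives the last statement.
\end{proof}

We put $m=1$ in cases I and III. When $m=1$, the group $G$ determines a grid, and $q$ is not a root of unity.

\section{A criterion for the Pearson equation}
This section is independent of the previous one. We fix a grid over $K$, with $q$ not a root of unity, and show that a module of functionals which is closed under discrete integration contains a solution of \eqref{Pearson}.

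\subsection{Calculus on a conic}
Let $\cP=K[y]$. Its dual $\cP^*$ is a $\cP$-module under $(f\mu)(g)=\mu(fg)$. A functional is \emph{torsion} if a non-zero polynomial annihilates it. Note that every non-zero submodule contains an element with $\mu(1)\neq0$.

One has $y^++y^-=\beta y+\beta_0$, where $\beta=2$ on the grids I and III, and $\beta=q^{1/2}+q^{-1/2}$ on the other two. The polynomial $\Phi(y,y')=(y'-y^+)(y'-y^-)$ is symmetric in $y$ and $y'$, with quadratic part $y^2-\beta yy'+y'^2$. The ring $\cO=K[y,y']/(\Phi)$ is free over $\cP$ with basis $1$, $\xi=y'-(\beta y+\beta_0)/2$, and
\begin{align*}
g(y')=(Sg)(y)+\xi\,(Dg)(y).
\end{align*}
Exchanging $y$ and $y'$ gives $\cP'=K[y']$ and $\xi'$. Since $\beta\neq0$, the elements $1,\xi'$ also form a basis of $\cO$ over $\cP$.

Filter $\cO$ by total degree. The leading form of an element of degree $e$ can be written $y^ef(t)$, where $t=y'/y$ and $f\in K[t]/(t^2-\beta t+1)$. The element $t$ is invertible, and
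\begin{align}
\label{Free}
t^n\notin K\quad\text{for }n\neq0.
\end{align}
In particular, $D$ lowers degrees by exactly one. The map $\mu\mapsto\mu\circ D$ is therefore injective, and its image consists of the functionals that vanish at $1$.

A functional $\mu\in\cP^*$ is lifted to $\cO$ by $\tilde\mu(f+\xi g)=\mu(g)$. The lifts are exactly the functionals on $\cO$ that vanish on $\cP$, and they identify $\cO^*$ with $\cO\otimes_{\cP}\cP^*$. For a submodule $M\subset\cP^*$, one has $\theta\in\cO\tilde M$ if and only if $(A\theta)|_{\cP}\in M$ for all $A\in\cO$. Functionals $\nu$ on $\cP'$ are lifted in the same way, and
\begin{align}
\label{Restrict}
\tilde\nu|_{\cP}=\nu\circ D,\qquad(\xi'\tilde\nu)|_{\cP}=\nu\circ S.
\end{align}
Taking norms shows that torsion in $\cO^*$ means the same over $\cP$ and over $\cP'$.

Define the $\cP'$-module
\begin{align*}
M^+=\{\nu:\tilde\nu\in\cO\tilde M\}=\{\nu:\nu\circ D\in M,\ \nu\circ S\in M\}.
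\end{align*}
The construction can be iterated by exchanging the two variables. Since $\cO\tilde M^+\subset\cO\tilde M$ and $\cO$ has rank two over both $\cP$ and $\cP'$, two facts follow. First, $M^{++}\subset M$. Second, if $M$ is finitely generated of rank one, then $M^+$ is finitely generated of rank at most one.

\begin{lemma}
\label{Index}
Let $\mu$ and $\nu$ be non-torsion, with $\tilde\nu=F\tilde\mu$, where $F=\phi+\psi\xi$ has degree $e$. Put $\nabla=\phi D+\psi S$. Then $(g\nu)\circ D=(\nabla g)\mu$, and $\nabla\cP$ has codimension $e-1$ in $\cP$.
\end{lemma}
\begin{proof}
The polynomial $\nabla g$ is the coefficient of $\xi$ in $F\,g(y')$. With \eqref{Restrict}, this gives the formula, which shows that $\nabla$ is injective. Let $y^ef(t)$ be the leading form of $F$. If $\deg g=n$, then $\deg\nabla g\le n+e-1$, with equality unless $ft^n\in K$. By \eqref{Free}, there is at most one exceptional $n$. A count of dimensions gives the codimension.
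\end{proof}

\subsection{Modules closed under integration}
\begin{proposition}
\label{Criterion}
Let $\cN$ and $\cN'$ be submodules of $\cP^*$, each mapped into the other by composition with $D$ and with $S$. Assume that $\cN$ has rank one, and that every $\mu\in\cN$ with $\mu(1)=0$ belongs to $\cN'\circ D$. Then $\cN$ contains a non-torsion functional $\tau$ that satisfies \eqref{Pearson} for all $g\in\cP$.
\end{proposition}
\begin{proof}
For a finitely generated module $M$ of rank one, define the defect
\begin{align*}
\df M=\dim M/(M^+\circ D)\ge1.
\end{align*}
The defect equals $1$ exactly when every element of $M$ that vanishes at $1$ lies in $M^+\circ D$.

\emph{Step 1: a module of finite defect.} Take a non-torsion $\mu\in\cN$. One of $\mu\circ D$ and $\mu\circ S$ is a non-torsion element $\nu\in\cN'$. We have $\tilde\nu\in\cO\tilde\cN$, and $\cN$ has rank one. After multiplying $\nu$ by a polynomial, we may therefore assume $\tilde\nu=F\tilde\mu$. By Lemma \ref{Index}, $\cP\mu$ has finite defect.

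\emph{Step 2: lowering the defect.} Let $M\subset\cN$ have finite defect greater than $1$. By hypothesis, there is $\nu\in\cN'$ with $\nu\circ D\in M$ and $\nu\notin M^+$. Then $\eta=\nu\circ S$ lies in $\cN$ but not in $M$. Put $M_1=M+\cP\eta$. Since $\cN$ has rank one, $M_1/M\cong\cP/(h)$ for a polynomial $h$ of degree $n\ge1$.

We have $\nu\in M_1^+$. By \eqref{Restrict}, $\tilde\nu$ is congruent modulo $\cO\tilde M$ to a non-zero constant multiple of $\tilde\eta$. Hence $g\nu\in M^+$ if and only if $g(y')\in h(y)\cO$. A non-zero $g$ with this property has degree at least $n$. Degree $n$ would make $g(y')$ a constant multiple of $h(y)$, contrary to \eqref{Free}. Thus $\dim M_1^+/M^+>n$, and
\begin{align*}
\df M_1=\df M+n-\dim M_1^+/M^+<\df M.
\end{align*}
Repeating this step yields a module $M\subset\cN$ of defect $1$.

\emph{Step 3: defect $1$ is inherited by $M^+$.} The module $M^+$ is infinite-dimensional, so it has rank one. Let $\nu\in M^+$ vanish at $1$, and write $\nu=\mu\circ D$. The functionals $\tilde\mu$ and $y\tilde\nu$ both restrict to $\nu$ on $\cP'$. Therefore
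\begin{align*}
\tilde\mu=y\tilde\nu+\tilde\theta
\end{align*}
for some functional $\theta$ on $\cP'$. Restriction to $\cP$ gives $\theta\circ D=-y\,(\nu\circ D)\in M$. This element vanishes at $1$ and $\df M=1$, so $\theta\in M^+$. It follows that $\mu\in M^{++}$. Hence $\df M^+=1$.

\emph{Step 4: removal of torsion.} Composition with $D$ embeds the torsion submodule of $M^+$ in that of $M$. Both are finite-dimensional. If the second is non-zero, the embedding is not onto, because its image vanishes at $1$.

After a sufficiently large even number of iterations, we thus reach a module $M\subset\cN$ of defect $1$ such that $M$ and $M^+$ are torsion-free. Write $M=\cP\tau$, $M^+=\cP'\nu$ and $\tilde\nu=(\phi+\psi\xi)\tilde\tau$. By Lemma \ref{Index}, $\phi+\psi\xi$ has degree $2$. Finally, $\tau(\nabla g)=(g\nu)(D1)=0$.
\end{proof}

\section{Determination of the weight}
We return to the limiting system of Section 3. A classical functional will be found, first for $m=1$ and then for $m\ge2$, and the theorem will be deduced.

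\subsection{Transformation rules}
For $0\le j<\deg p$, put
\begin{align*}
W_j(y)=\sum_{x\in X,\ p(x)=y}x^jw(x).
\end{align*}
One of these functions, which we call $W$, is non-zero at $y=p(a)$. At this point the ratios $w(a)/W(y)$, $W_j(y)/W(y)$ and $W(gy)/W(y)$ belong to $E$. By \eqref{Equivariance}, they are fixed by $\cH$, $\cH^+$ and $\cG_0$ respectively. Transport them by the embeddings $\gamma$ of Lemma \ref{Neighbours}. We obtain rational functions $c$, $h_j$, $\omega_g$ over $K$, with $c$ and $\omega_g$ non-zero, such that at all generic points of $\F$
\begin{align}
\label{Rules}
w(x)=c(x)W(p(x)),\qquad W_j(y)=h_j(y)W(y),\qquad W(y(g\zeta))=\omega_g(\zeta)W(y(\zeta)).
\end{align}
At generic points not lying over $p(X)$ both sides vanish, by the last statement of Proposition \ref{Grid}.

Call a functional \emph{elementary} if it is a finite $\F$-linear combination of evaluations and their derivatives at points of $K$. Let $\cW$ be the space of internal functionals that are the sum of an elementary functional and of a hyperfinite family of point masses, equal at generic points to $h(y)W(y)$ for some $h\in K(y)$. This is a $\cP$-module of rank one, and it contains the $W_j$. Its elements with $h=0$ are the elementary functionals.

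\begin{lemma}
\label{Injective}
An element of $\cW$ with $h\neq0$ has a non-torsion restriction to $\cP$. Restriction to $\cP$ is injective on $\cW$.
\end{lemma}
\begin{proof}
If one such restriction were torsion, so would be those of all the $W_j$. Since $K[x]=\bigoplus_jx^jK[p(x)]$, a non-zero polynomial would then annihilate $\sigma$ on $K[x]$. This contradicts $\sigma(P_n^2)\neq0$. The second statement follows, because an elementary functional is determined by its values on $\cP$.
\end{proof}

\subsection{The case $m=1$}
The space $\cW$ is stable under composition with any word of length two in $D$ and $S$. Such a word has the form $\sum_{|j|\le1}B_j(z)T^j$ with $B_j\in K(z)$. It takes elementary functionals to elementary ones. At the generic point $y(\zeta)$, it turns the masses $\mu(y)$ into
\begin{align*}
\sum_jB_j(T^{-j}\zeta)\,\mu(y(T^{-j}\zeta)).
\end{align*}
By \eqref{Rules}, this is $W(y(\zeta))$ times a rational function of $\zeta$. That function depends only on $y(\zeta)$, as required.

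Identify $K[x]$ with $K[a]\subset E$, and $\cP$ with the subring $K[p(a)]$. Let $\cD_s$ be the space of maps $\cP\to K[x]$ of the form $\sum_jB_jT^j$, with $B_j\in E$ and $j=-s/2,-s/2+1,\dots,s/2$. Every $Y\in\cD_s$ has a normal form
\begin{align}
\label{Normal}
Y=\sum_{i=0}^sA_i\,S^{s-i}D^i,\qquad A_i\in K[x].
\end{align}
Indeed, $S^{s-i}D^i$ annihilates the polynomials of degree less than $i$ and sends $y^i$ to a non-zero constant. These $s+1$ operators therefore span the same $E$-space as the $T^j$. Applying $Y$ to $1,y,y^2,\dots$ shows in turn that each $A_i$ is a polynomial.

Let $\cN$ and $\cN'$ be the sets of functionals $\sigma\circ Y$ on $\cP$, with $Y\in\cD_s$ and with $s$ even or odd, respectively. They are $\cP$-modules, and composition with $D$ or $S$ maps each into the other. By \eqref{Normal}, every element of $\cN$ is the restriction of an element of $\cW$. Hence $\cN$ has rank one.

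We claim that $\cN$ is closed under integration. Let $\sigma\circ Y\in\cN$ vanish at $1$. Then $Y1$ is a combination of the $P_n$ with $n\ge1$. Since $\lambda_n\neq\lambda_0$, we can write $Y1=(L-\lambda_0)f$ with $f\in K[x]$. Set
\begin{align*}
Y_1g=Yg-(L-\lambda_0)(fg),\qquad g\in\cP.
\end{align*}
By Proposition \ref{Grid}, each neighbour $b$ of $a$ satisfies $p(b)=T^jy$ for some integer $j$. Thus $Y_1\in\cD_s$ for some even $s$. Moreover $\sigma\circ Y_1=\sigma\circ Y$, because $\sigma\circ(L-\lambda_0)=0$. Since $Y_11=0$, the term $A_0$ is absent from the normal form of $Y_1$. Hence $Y_1=Y'\circ D$ with $Y'\in\cD_{s-1}$, which proves the claim.

Proposition \ref{Criterion} now provides $\tau\in\cW$, with $h\neq0$, that satisfies \eqref{Pearson} for $g\in\cP$. This equation must be extended to all internal polynomials. Let $\nu=\tau\circ(\phi D+\psi S)$, regarded as an internal functional. Both $\nu\circ D$ and $\nu\circ S$ belong to $\cW$ and vanish on $\cP$. They are zero by Lemma \ref{Injective}. The identities \eqref{Restrict} determine $\tilde\nu$ whenever $\beta\neq0$, so they can be applied coordinatewise, and they give $\nu=0$. Thus $\tau$ is classical.

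\subsection{The case $m\ge2$}
Here $\Lambda\cong\mathbb{Z}^m$ acts freely on $\F^*$ by dilations, and
\begin{align*}
\omega_{gg'}(z)=\omega_g(g'z)\,\omega_{g'}(z).
\end{align*}
Consequently there is an integer-valued function $f$ on $K^*$ such that $f(g\zeta)-f(\zeta)$ is the order of $\omega_g$ at $\zeta$. By (E), we may take $f$ of finite support. With $B(z)=\prod_\zeta(z-\zeta)^{f(\zeta)}$, this gives
\begin{align*}
\omega_g(z)=\chi(g)\,z^{n(g)}\,B(gz)/B(z)
\end{align*}
for constants $\chi(g)$ and integers $n(g)$. Commutativity requires $g'^{\,n(g)}=g^{\,n(g')}$. Since $m\ge2$, all $n(g)$ vanish, and $\chi$ is a character.

By \eqref{Rules} and (E), the function $W(y(\zeta))/B(\zeta)$ agrees at generic points with an internal function $U$ on $\F^*$, of hyperfinite support, such that $U(g\zeta)=\chi(g)U(\zeta)$ everywhere. For $n\in\mathbb{Z}$, the moment $\sum_\zeta U(\zeta)\zeta^n$ vanishes unless $\chi(g)=g^{-n}$ for all $g$. At most one of these moments is therefore non-zero.

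The images of $U$ and $\zeta U$ on the $y$-line belong to $\cW$, and at least one of them has $h\neq0$. By Lemma \ref{Injective}, its restriction to $\cP$ is not torsion. This excludes $y=z$. It also shows that one moment is non-zero. After multiplication by a power of $\zeta$, we may assume that $U$ is invariant under $\Lambda$ and that $\sum_\zeta U(\zeta)\neq0$.

Let $\tau\in\cW$ be the image of this $U$. On $\cP$, it is a non-zero multiple of the constant term in $z$. It is thus not torsion, and $h\neq0$. Fix $q\neq1$ in $\Lambda$ and put $\alpha(z)=q^{1/2}z-q^{-1/2}z^{-1}$. One has $\alpha(z/q)=-\alpha(1/z)$ and
\begin{align*}
\alpha(z)g(y^+)+\alpha(1/z)g(y^-)=(q^{1/2}-q^{-1/2})\Big(\frac{\beta}{2}(y^2-4)\,Dg+y\,Sg\Big).
\end{align*}
When the left side is summed against $U$, its two terms cancel after the substitution $z\to z/q$ in the first. Hence $\tau$ is a classical functional of Chebyshev type.

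\subsection{Return to finite sets}
In both cases, the masses of $\tau$ at generic points are $h(y)W(y)$ with $h\neq0$. Write $c(x)/h(p(x))=v(x)/u(x)$. By \eqref{Rules}, the difference of the two sides of \eqref{Main} has no mass at generic points, so it is an elementary functional. Multiplying $u$ and $v$ by a polynomial that annihilates it, we obtain \eqref{Main} for all internal $f$.

If $m=1$, the polynomial $\Theta(x,t)$ divides $\prod_{|j|\le s}(p(t)-T^jy)$ for some $s$, where $y=p(x)$. By \eqref{Ad}, the first case of (c) holds. If $m\ge2$, the second case holds.

The polynomials $\Theta$, $p$, $u$, $v$ have ordinary finite degrees. By \L o\'s's theorem, \eqref{Ad}, (b) and (c) hold, with these same degrees, for almost all the finite systems from which we started. For these systems, \eqref{Ad} expresses $Lx^{n+\rho}$ as a combination of the $Lx^{n+j}$, $j<\rho$, with polynomial coefficients of degree at most $\rho-j$. By induction on $n$, the matrix $L$ preserves all degrees. The conclusion of the theorem therefore holds for the $i$-th system for arbitrarily large $i$. This contradicts the choice made in Section 3.1 and completes the proof. \qed

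\section{Applications}
Three settings in which sparse systems arise are now described.

\subsection{Interbasis expansions}
Let $A$ and $A^*$ be operators with simple spectra on a space of dimension greater than $C(r)$. Suppose that $A$ is irreducible tridiagonal in an eigenbasis $e_0,e_1,\dots$ of $A^*$. Suppose also that $A^*$ has at most $r$ non-zero entries per row in an eigenbasis of $A$.

Identify the space with the functions on the spectrum $X$ of $A$, so that $e_0=1$. Up to normalization, the $e_n$ become polynomials $P_n$ with a three-term recurrence. They are orthogonal for a weight $w$ with no zero on $X$. The operator $L=A^*$ is self-adjoint, since it has an orthogonal eigenbasis. The theorem thus determines the weight of the overlap coefficients in the form \eqref{Main}.

This applies in particular to any superintegrable model, with or without reflections and of any order, in which two constants of motion act in this way with $r$ independent of the energy. The degrees of $p$, $u$ and $v$ are then bounded uniformly in the energy.

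\subsection{Distance-regular graphs}
Consider a primitive distance-regular graph, with eigenvalues $\theta_j$, multiplicities $m_j$, cosines $u_n(\theta_j)$ and Krein parameters $q_{ij}^k$. Let $\theta_1$ be any eigenvalue other than the valency. The $u_n$ are polynomials orthogonal for the weights $m_j$, and one has \cite{BCN}
\begin{align*}
\sum_k\frac{m_k\,q_{1j}^k}{m_j}\,u_n(\theta_k)=m_1u_n(\theta_1)\,u_n(\theta_j).
\end{align*}
The quantity $m_kq_{1j}^k$ is symmetric in $j$ and $k$, and primitivity gives $u_n(\theta_1)\neq1$ for $n\ge1$. Suppose that for each $j$ at most $r$ of the $q_{1j}^k$ are non-zero, and that the diameter is at least $C(r)$. Then the eigenvalues and multiplicities satisfy \eqref{Main}. The $Q$-polynomial graphs treated in \cite{Leonard,BI} are those for which the matrix $(q_{1j}^k)$ can be made tridiagonal.

\subsection{Markov chains}
Consider an irreducible reversible chain on more than $C(r)$ real points, in which each state has at most $r$ successors. Suppose that for $n\le C(r)$, the conditional $n$-th moment after one step is a polynomial of degree at most $n$ in the current state. The orthogonal polynomials of the stationary law are then eigenvectors, and the eigenvalue $1$ is simple. By the theorem, all the conditional moments have the same property, and the stationary law is of the form \eqref{Main}.

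\section{Conclusion}
We have extended the theorem of Leonard, Bannai and Ito from tridiagonal to sparse matrices. A number of eigenvector conditions that depends only on the sparsity was seen to force the existence of a grid, to make the graph of the operator one-dimensional outside the Chebyshev case, and to reduce the weight to a classical one. In this description the Bannai--Ito polynomials arise from the simplest non-trivial polynomial mapping, applied to a Racah weight.

The theorem has two limitations. The constant $C(r)$ comes from a compactness argument and is not explicit. The theorem also gives a necessary condition, and we have not determined which triples $(p,u,v)$ occur for a given $r$.

It would be of interest to treat the case where the recurrence is also replaced by a sparse one. A version in several variables would bear on the multivariate $-1$ polynomials and on the models with reflections on higher spheres that were proposed in \cite{GVZ}.

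\section*{References}
\begin{thebibliography}{99}

\bibitem{BI}
E.~Bannai and T.~Ito.
\newblock {\em Algebraic Combinatorics I: Association Schemes}.
\newblock Benjamin/Cummings, 1984.

\bibitem{BCN}
A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier.
\newblock {\em Distance-Regular Graphs}.
\newblock Springer, 1989.

\bibitem{CS}
K.~Castillo and B.~Shapiro.
\newblock The solution of the Bochner--Krall problem.
\newblock {\em arXiv:2611.11742}, 2026.

\bibitem{DW}
L.~van den Dries and A.~J. Wilkie.
\newblock Gromov's theorem on groups of polynomial growth and elementary logic.
\newblock {\em J. Algebra}, 89:349--374, 1984.

\bibitem{DG}
J.~J. Duistermaat and F.~A. Gr\"unbaum.
\newblock Differential equations in the spectral parameter.
\newblock {\em Comm. Math. Phys.}, 103:177--240, 1986.

\bibitem{DI}
A.~J. Dur\'an and M.~D. de la Iglesia.
\newblock Constructing bispectral orthogonal polynomials from the classical discrete families of Charlier, Meixner and Krawtchouk.
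\newblock {\em arXiv:1307.1326}, 2013.

\bibitem{GVZ-CBI}
V.~X. Genest, L.~Vinet, and A.~Zhedanov.
\newblock Bispectrality of the complementary Bannai--Ito polynomials.
\newblock {\em SIGMA}, 9:018, 2013.

\bibitem{GVZ}
V.~X. Genest, L.~Vinet, and A.~Zhedanov.
\newblock The Bannai--Ito algebra and a superintegrable system with reflections on the 2-sphere.
\newblock {\em J. Phys. A: Math. Theor.}, 47:205202, 2014.

\bibitem{GVZ-Laplace}
V.~X. Genest, L.~Vinet, and A.~Zhedanov.
\newblock A Laplace--Dunkl equation on $S^2$ and the Bannai--Ito algebra.
\newblock {\em Comm. Math. Phys.}, 336:243--259, 2015.

\bibitem{GVA}
J.~S. Geronimo and W.~Van Assche.
\newblock Orthogonal polynomials on several intervals via a polynomial mapping.
\newblock {\em Trans. Amer. Math. Soc.}, 308:559--581, 1988.

\bibitem{Gromov}
M.~Gromov.
\newblock Groups of polynomial growth and expanding maps.
\newblock {\em Publ. Math. IH\'ES}, 53:53--73, 1981.

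\bibitem{GH}
F.~A. Gr\"unbaum and L.~Haine.
\newblock The $q$-version of a theorem of Bochner.
\newblock {\em J. Comput. Appl. Math.}, 68:103--114, 1996.

\bibitem{HI}
L.~Haine and P.~Iliev.
\newblock Askey--Wilson type functions, with bound states.
\newblock {\em arXiv:math/0203136}, 2002.

\bibitem{KMP}
E.~G. Kalnins, W.~Miller, and S.~Post.
\newblock Wilson polynomials and the generic superintegrable system on the 2-sphere.
\newblock {\em J. Phys. A: Math. Theor.}, 40:11525--11538, 2007.

\bibitem{KLS}
R.~Koekoek, P.~A. Lesky, and R.~F. Swarttouw.
\newblock {\em Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}.
\newblock Springer, 2010.

\bibitem{Krall}
H.~L. Krall.
\newblock Certain differential equations for Tchebycheff polynomials.
\newblock {\em Duke Math. J.}, 4:705--718, 1938.

\bibitem{Leonard}
D.~A. Leonard.
\newblock Orthogonal polynomials, duality and association schemes.
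\newblock {\em SIAM J. Math. Anal.}, 13:656--663, 1982.

\bibitem{Magnus}
A.~P. Magnus.
\newblock Associated Askey--Wilson polynomials as Laguerre--Hahn orthogonal polynomials.
\newblock In {\em Lecture Notes in Math.} 1329, pages 261--278. Springer, 1988.

\bibitem{Terwilliger}
P.~Terwilliger.
\newblock Two linear transformations each tridiagonal with respect to an eigenbasis of the other.
\newblock {\em Linear Algebra Appl.}, 330:149--203, 2001.

\bibitem{Trofimov}
V.~I. Trofimov.
\newblock Graphs with polynomial growth.
\newblock {\em Math. USSR-Sb.}, 51:405--417, 1985.

\bibitem{TVZ}
S.~Tsujimoto, L.~Vinet, and A.~Zhedanov.
\newblock Dunkl shift operators and Bannai--Ito polynomials.
\newblock {\em Adv. Math.}, 229:2123--2158, 2012.

\bibitem{TVZ-Hahn}
S.~Tsujimoto, L.~Vinet, and A.~Zhedanov.
\newblock Dual $-1$ Hahn polynomials: ``classical'' polynomials beyond the Leonard duality.
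\newblock {\em Proc. Amer. Math. Soc.}, 141:959--970, 2013.

\bibitem{VYZ}
L.~Vinet, G.-F. Yu, and A.~Zhedanov.
\newblock $-1$ Krall--Jacobi polynomials.
\newblock {\em arXiv:1205.7037}, 2012.

\bibitem{VZ}
L.~Vinet and A.~Zhedanov.
\newblock Generalized Bochner theorem: characterization of the Askey--Wilson polynomials.
\newblock {\em J. Comput. Appl. Math.}, 211:45--56, 2008.

\bibitem{Zhedanov}
A.~Zhedanov.
\newblock Rational spectral transformations and orthogonal polynomials.
\newblock {\em J. Comput. Appl. Math.}, 85:67--86, 1997.

\end{thebibliography}
\end{document}
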